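\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{Large edge-flames in infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lovász proved that every finite rooted digraph has a spanning subdigraph that preserves all local edge-connectivities from the root and in which each in-degree equals the corresponding connectivity. Joó asked whether this holds for infinite digraphs in the structural sense of the Erdős--Menger conjecture. The question was open even for countable digraphs. We answer it affirmatively for all digraphs whose local edge-connectivities from the root are less than $\aleph_\omega$.
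\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A minimax theorem says little about infinite graphs if it is read as an equality of cardinals. Erdős suggested asking for complementary slackness instead. For Menger's theorem this means a system of disjoint paths together with a separator that picks one point from each path, and Aharoni and Berger \cite{AB} proved that such a pair always exists. It is a further challenge to find such pairs for many targets at once, subject to a compatibility condition. Joó's infinite Lovász--Cherkassky theorem \cite{JooLC} is a result of this kind. We use its method for another theorem of Lovász.

\subsection{The main result}
Let $D$ be a digraph with a root $r$ that has no ingoing edges. We write $\delta_D(X)$ for the set of edges entering the vertex set $X$, and $\lambda_D(r,v)$ for the largest number of edge-disjoint $r\to v$ paths.

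\begin{theorem}[Lovász \cite{Lov}]
Every finite rooted digraph $D$ has a spanning subdigraph $F$ with $|\delta_F(v)|=\lambda_F(r,v)=\lambda_D(r,v)$ for all $v\neq r$.
\end{theorem}

Both equalities have structural forms. A set $J\subseteq\delta_F(v)$ is \emph{independent} in $F$ if it is covered by edge-disjoint $r\to v$ paths of $F$. We call $F$ a \emph{flame} if $\delta_F(v)$ is independent in $F$ for every $v\ne r$. A spanning subdigraph $F$ is \emph{large} in $D$ if for every $v\neq r$ there are edge-disjoint $r\to v$ paths in $F$ and a set $X$ with $v\in X\not\ni r$ such that $\delta_D(X)$ consists of exactly one edge from each of these paths. In a large flame one path system can serve both purposes (Corollary~\ref{cor:Pym}).

\begin{question}[{Joó \cite[Question 4.4]{JooFlame}}]\label{q}
Does every rooted digraph contain a large flame?
\end{question}

The analogue for internally vertex-disjoint paths was proved for countable digraphs by Joó \cite{JooFlame}, strengthened by Erde, Gollin and Joó \cite{EGJ}, and extended to size $\aleph_1$ by Gut and Joó \cite{GJ}. Question~\ref{q} itself is restated for countable digraphs in \cite{GJ}. Joó and Tao \cite{JT} answered it for acyclic digraphs without backward-infinite paths.

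\begin{theorem}\label{thm:main}
Every rooted digraph with $\lambda(r,v)<\aleph_\omega$ for all $v\neq r$ contains a large flame. In particular, this holds for every countable digraph, and for every digraph with fewer than $\aleph_\omega$ edges.
\end{theorem}

We prove a slightly stronger statement, which contains the theorem of Joó and Tao as well. Call $v\neq r$ \emph{heavy} if $\lambda(r,v)\geq\aleph_\omega$.

\begin{theorem}\label{thm:general}
Let $D$ be a rooted digraph with no infinite sequence $v_0,v_1,\dots$ of heavy vertices such that, for every $i$, $v_i\ne v_{i+1}$ and $v_i$ is reachable from $v_{i+1}$. Then $D$ contains a large flame.
\end{theorem}

We do not settle Question~\ref{q} for the remaining digraphs, which have heavy vertices.

\subsection{Difficulties compared to the vertex version}
Lovász visits the vertices one at a time. At each of them he chooses an optimal path system and deletes the ingoing edges that it does not use. In the vertex version, a system chosen earlier needs at most one ingoing edge of the current vertex. In the edge version it may need infinitely many, and losing them can be irreparable.

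For example, take the edges
\[ rz,\ rs_i,\ s_iz,\ s_ia_i,\ za_i,\ a_ib_i,\ b_iz,\ b_iw\qquad (i<\omega). \]
The edges leaving $r$ can be covered by edge-disjoint $r\to w$ paths, all passing through $z$. They can also be covered by edge-disjoint $r\to z$ paths that avoid all the edges $s_iz$, so these edges may be deleted at $z$. After that, each $s_i$ needs the edge $a_ib_i$, and no route to $w$ is left for $rz$.

Our remedy comes from \cite{JooLC}. There one contracts until the Erdős--Menger cut is unique, and uniqueness makes linkability robust. It survives the deletion of two edges \cite[Lemma 6.3]{JooLC} and, by Fodor's lemma, the deletion of club many members of a chain of elementary submodels \cite[Lemma 5.4]{JooLC}. The latter technique goes back to Aharoni, Nash-Williams and Shelah \cite{ANS}. We show that uniqueness also gives robustness against the deletion of \emph{vertices}. This yields path systems that visit each relevant vertex only rarely after crossing the cut, so that this part of them can be kept forever. Before the cut a vertex may be visited often. But then any sufficiently large subfamily of the paths through it will do, and we secure such a subfamily one path at a time.

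\subsection{The structure of the paper}
Sections \ref{sec:not} and \ref{sec:pre} contain notation and basic tools. Section~\ref{sec:red} derives Theorem~\ref{thm:general} from a Pruning lemma that deals with one cardinal at a time. Section~\ref{sec:prune} reduces the Pruning lemma to a statement about a single target, the Thin linking lemma, which is proved in Section~\ref{sec:thin}. Section~\ref{sec:out} discusses what remains open.

\section{Notation}\label{sec:not}

\subsection{Graph theory}
Digraphs may have parallel edges but no loops. The vertex set is denoted by $V$, and spanning subdigraphs are identified with their edge sets. Paths are finite and directed. An $A\to B$ path starts in $A$, ends in $B$ and has no other vertex in $A\cup B$. A \emph{system} is a set of pairwise edge-disjoint paths. A \emph{transversal} of a system consists of exactly one edge from each of its paths. If a concatenation of paths repeats a vertex, we tacitly delete closed subwalks. To \emph{contract a set to the root} is to identify it with $r$ and delete the edges that then enter $r$.

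Let $Y\subseteq X$. A \emph{linking of $X$ to $Y$} is a system with one path for each $e\in\delta(X)$. This path begins with $e$, then stays in $X$, and ends at its first vertex in $Y$. A set $X$ with $w\in X\subseteq V-r$ is a \emph{$w$-bubble} if it has a linking to $\{w\}$. A \emph{filling} of $X\subseteq V-r$ is a system of $r\to X$ paths that covers $\delta(X)$, and $X$ is \emph{fillable} if it has one. Thus, for $w\in X\subseteq V-r$, the set $\delta(X)$ is a transversal of some system of $r\to w$ paths if and only if $X$ is a fillable $w$-bubble. Bubbles are adapted from \cite{JooFlame}, and the term fillable is from \cite{JJ}.

\subsection{Set theory}
The letter $\mu$ always denotes an infinite regular cardinal. For clubs, stationary sets and Fodor's lemma see \cite{Jech}. Elementary submodels are taken in $\mathsf H(\chi)$ for a sufficiently large $\chi$; see \cite{Sou}. We use the following standard facts about such a model $M$ that contains the digraph at hand. An edge in $M$ has both ends in $M$. If a system belongs to $M$ and one of its paths has an edge in $M$, then all edges of that path are in $M$. If $A\in M$, $|A|\le\mu$ and $\mu\cup\{\mu\}\subseteq M$, then $A\subseteq M$.

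\section{Preliminaries}\label{sec:pre}

We state the classical tools in their directed edge versions.

\begin{theorem}[Aharoni and Berger \cite{AB}]\label{thm:AB}
For every nonempty $Y\subseteq V-r$ there is a fillable set $X\supseteq Y$ that has a linking to $Y$. In particular, $\lambda(r,v)=\min\{|\delta(X)|: v\in X\subseteq V-r\}$.
\end{theorem}

\begin{theorem}[Pym \cite{Pym}; see also \cite{DT}]\label{thm:Pym}
If $\mathcal P$ and $\mathcal Q$ are systems of $r\to w$ paths, then there is a system of $r\to w$ paths that uses only edges of $\mathcal P$ and $\mathcal Q$ and covers the first edges of $\mathcal P$ and the last edges of $\mathcal Q$.
\end{theorem}

\begin{corollary}\label{cor:Pym}
Let $\mathcal P$ be a linking of a $w$-bubble $X$, and let $\mathcal Q$ be a system of $r\to w$ paths. Then $X$ has a linking to $\{w\}$ that covers the last edges of $\mathcal Q$ and uses only edges of $\mathcal P$ and $\mathcal Q$.
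\end{corollary}
\begin{proof}
Contract $V\setminus X$ to the root. Apply Theorem~\ref{thm:Pym} to $\mathcal P$ and the terminal segments of the paths in $\mathcal Q$ from their last edges in $\delta(X)$.
\end{proof}

Let $\mathcal R$ be a system of $r\to X$ paths. Its \emph{residual digraph} is obtained by reversing the edges of $\mathcal R$ and then deleting all edges with tail in $X$. The usual Ford--Fulkerson argument gives the following.

\begin{lemma}[Augmenting paths]\label{lem:aug}\leavevmode
\begin{enumerate}
\item Let $P$ be a residual path from $r$ to $y\ne r$. Then $P$ and the finitely many paths of $\mathcal R$ that share an edge with it can be rearranged into a system consisting of $r\to X$ paths with the old last edges and one further path ending in $y$. The edges leaving $r$ in this system are the old ones and the first edge of $P$.
\item Suppose that the set $A$ of vertices reachable from $r$ in the residual digraph is disjoint from $X$. Then $\delta(V\setminus A)$ is a transversal of $\mathcal R$.
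\end{enumerate}
\end{lemma}

The next lemma, its corollary and Lemma~\ref{lem:large} are variants of arguments in \cite{JooFlame,JJ}. We include proofs because we need the count of visits.

\begin{lemma}[Union lemma]\label{lem:union}
Let $\langle X_i:i<\theta\rangle$ be vertex sets with union $X$. For $i>0$, let $\mathcal P_i$ be a linking of $X_i$ to a subset of $\bigcup_{j<i}X_j$. For $x\in X$ let $i(x)$ be the least $i$ with $x\in X_i$. Then $X$ has a linking to $X_0$ in which every $x\in X\setminus X_0$ lies on at most as many paths as in $\mathcal P_{i(x)}$.
\end{lemma}
\begin{proof}
Let $e\in\delta(X)$ have head $x\notin X_0$. Then $e\in\delta(X_{i(x)})$. Follow the path of $\mathcal P_{i(x)}$ that begins with $e$ until it reaches a vertex $y$ with $i(y)<i(x)$. The edge just used enters $X_{i(y)}$, so we can continue in the same way. The indices decrease, so we arrive in $X_0$.

Whenever such a path visits $x\in X\setminus X_0$, its edges into and out of $x$ are consecutive on a path of $\mathcal P_{i(x)}$. Hence an edge determines its predecessor, so the paths are edge-disjoint. The bound on the visits follows too.
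\end{proof}

\begin{corollary}\label{cor:B}\leavevmode
\begin{enumerate}
\item The intersection of a nonempty family of fillable sets is fillable.
\item The union $B_D(w)$ of all $w$-bubbles of $D$ is a fillable $w$-bubble. It contains every $X\subseteq V-r$ that has a linking to a subset of $B_D(w)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), reverse all edges and apply Lemma~\ref{lem:union} to the complements, with $X_0=\{r\}$. In (2), Lemma~\ref{lem:union} shows that $B_D(w)$ and $B_D(w)\cup X$ are $w$-bubbles. Theorem~\ref{thm:AB} with $Y=B_D(w)$ then shows that $B_D(w)$ is fillable.
\end{proof}

We call $G\subseteq H$ \emph{safe in $H$} if, for every edge of $H\setminus G$ with head $z$, its tail lies in $B_G(z)$.

\begin{lemma}\label{lem:large}
If $G$ is safe in $H$, then $\delta_H(B_G(w))=\delta_G(B_G(w))$ for all $w\ne r$. Hence $G$ is large in $H$, and $\lambda_G(r,w)=\lambda_H(r,w)$.
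\end{lemma}
\begin{proof}
If $z\in B_G(w)$, then $B_G(z)\subseteq B_G(w)$ by Corollary~\ref{cor:B}. So no edge of $H\setminus G$ enters the fillable $w$-bubble $B_G(w)$.
\end{proof}

We also need to preserve connectivity after the deletion of a vertex.

\begin{lemma}\label{lem:avoid}
Let $G$ be safe in $H$, let $w\neq r$, and let $\kappa$ be an infinite cardinal. Suppose that every head $z\neq w$ of an edge of $H\setminus G$ has $\lambda_H(r,z)\geq\kappa$ and has a $z$-bubble $X_z$ in $G$ such that
\begin{itemize}
\item $X_z$ contains the tails of the edges in $\delta_H(z)\setminus G$;
\item if $w\in X_z$, then fewer than $\kappa$ paths of some linking of $X_z$ to $\{z\}$ contain $w$.
\end{itemize}
Then every $Z\subseteq V\setminus\{r,w\}$ with $|\delta_{G-w}(Z)|<\kappa$ is contained in a set $Z^*\subseteq V\setminus\{r,w\}$ with $|\delta_{H-w}(Z^*)|\leq|\delta_{G-w}(Z)|$. In particular, $\lambda_{H-w}(r,x)\geq\kappa$ implies $\lambda_{G-w}(r,x)\geq\kappa$.
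\end{lemma}
\begin{proof}
Enlarge $Z$ transfinitely: as long as an edge of $(H-w)\setminus G$ enters the current set $Z'$ at some $z$, add $X_z$. As long as $w\notin Z'$, Lemma~\ref{lem:union} gives a linking of $Z'$ to $Z$ in $G$, and hence $|\delta_{G-w}(Z')|\le|\delta_{G-w}(Z)|$.

It remains to check that $w$ is never added. Suppose that $z\in Z'\not\ni w$ and $w\in X_z$. By Lemma~\ref{lem:large} there is a system of $\kappa$ many $r\to X_z$ paths in $G$. Continue them along the given linking and discard those that contain $w$. This shows $\lambda_{G-w}(r,z)\geq\kappa$, contrary to $|\delta_{G-w}(Z')|<\kappa$.
\end{proof}

\section{Reduction to the Pruning lemma}\label{sec:red}

Given a rooted digraph $H$, a set $W\subseteq V-r$ and $\mu$, define for $w\in W$
\[ R_w:=\{r\}\cup\{x\in V\setminus\{r,w\}:\ \lambda_{H-w}(r,x)>\mu\}. \]
For $z\in W-w$ we say that $w$ \emph{dominates} $z$ if $z\notin R_w$.

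\begin{observation}\label{obs:R}\leavevmode
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} If $x\notin R_w+w$, then every system of $R_w\to x$ paths in $H-w$ has size at most $\mu$.
\item\label{R2} If $w$ dominates $z$, then $R_w\subseteq R_z$.
\item\label{R3} If $\lambda_H(r,z)>\mu$ for all $z\in W$, then domination is a strict partial order, and each $z\in W$ has only finitely many dominators.
\end{enumerate}
\end{observation}
\begin{proof}
For \ref{R1}, take a set $Z$ with $x\in Z\not\ni r$ and $|\delta_{H-w}(Z)|\le\mu$. It is disjoint from $R_w$. For \ref{R2}, let $x\in R_w-r$. Among $\mu^+$ edge-disjoint $r\to x$ paths in $H-w$, at most $\mu$ contain $z$. So $x\in R_z$.

For \ref{R3}, fix $\mu^+$ edge-disjoint $r\to z$ paths. A dominator $w$ of $z$ lies on all but at most $\mu$ of them. Thus $R_w+w\subseteq R_z$, which gives the order. If $z$ had infinitely many dominators, one of the paths would contain infinitely many of them.
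\end{proof}

Let $L\subseteq H$. We call $(H,W,L)$ \emph{$\mu$-prepared} if, for every $w\in W$, fewer than $\mu$ edges of $L$ enter $w$ and the following holds.
\begin{itemize}
\item If $\mu=\omega$: every finite subset of $\delta_H(w)$ is independent in $H$.
\item If $\mu>\omega$: $\delta_H(w)$ is covered by a system $\mathcal T_w$ of paths ending in $w$. Each of them starts at $r$ or at a vertex $x$ with $\lambda_{H-w}(r,x)\geq\mu$, and all its edges but the last are in $L$.
\end{itemize}

\begin{lemma}[Pruning lemma]\label{lem:prune}
Let $(H,W,L)$ be $\mu$-prepared, and assume that we are in one of the following cases.
\begin{description}
\item[High case] $\lambda_H(r,w)>\mu$ for all $w\in W$.
\item[Top case] $\lambda_H(r,v)\leq\mu$ for all $v\neq r$, with equality for $v\in W$.
\end{description}
Then there is a $G$ with $L\subseteq G\subseteq H$ such that all edges of $H\setminus G$ have their heads in $W$ and, for every $w\in W$,
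\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{P1} $\delta_G(w)$ is covered by a system of $R_w\to w$ paths in $G$;
\item\label{P2} the tails of the edges in $\delta_H(w)\setminus G$ lie in a $w$-bubble of $G$ disjoint from $R_w$.
\end{enumerate}
\end{lemma}

In the top case $R_w=\{r\}$, so \ref{P1} says that $\delta_G(w)$ is independent. The high case is used to prepare for it. The first preparation is an edge version of the maximal quasi-flames of \cite{JooFlame}.

\begin{lemma}\label{lem:quasi}
Let $D$ be a rooted digraph and $W\subseteq V-r$. One can delete edges with heads in $W$ to obtain an $H$ such that $(H,W,\emptyset)$ is $\omega$-prepared and every $G$ that is safe in $H$ is safe in $D$. In particular, $H$ is safe in $D$.
\end{lemma}
\begin{proof}
By Zorn's lemma, take a maximal $H$ with the first property. Let $G$ be safe in $H$, and let $e\in D\setminus H$ have tail $u$ and head $w$. By maximality there is a finite $J\subseteq\delta_H(w)$ such that $J+e$ is not independent in $H+e$.

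Apply Menger's theorem to $H+e$ after deleting the ingoing edges of $w$ outside $J+e$. We get a set $Y$ with $w\in Y\subseteq V-r$ that is entered by at most $|J|$ edges of this digraph. These edges form a transversal of any system witnessing the independence of $J$ in $H$. Hence $u\in Y$, the set $Y$ is a $w$-bubble in $H$, and only finitely many edges of $\delta_H(Y)$ have a head other than $w$.

Put $B:=B_G(w)$. Let $E_1$ be the finite set of edges of $H$ from $V\setminus(Y\cup B)$ to $Y\setminus B$. Let $E_2$ be the set of edges of $H$ from $Y\setminus B$ to $B$. The linking of $Y$ shows that $|E_1|\le|E_2|$. By Lemma~\ref{lem:large}, $E_2\subseteq G$.

Take a filling of $B$ in $G$. Each of its paths that ends with an edge of $E_2$ enters $Y\setminus B$ for the last time by an edge of $E_1$. By counting, every edge of $E_1$ occurs in this role. So $Y\cup B$ has a linking to $B$ in $G$, and $u\in Y\subseteq B$ by Corollary~\ref{cor:B}. Edges of $H\setminus G$ satisfy the condition for safety by assumption.
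\end{proof}

\begin{lemma}\label{lem:level}
Let $n<\omega$, and let $D$ be a rooted digraph with $\lambda_D(r,v)\le\aleph_n$ for all $v\ne r$. Put $W:=V-r$ if $n=0$, and $W:=\{v\neq r:\lambda_D(r,v)=\aleph_n\}$ otherwise. One can delete edges with heads in $W$ to obtain a $G$ that is safe in $D$ and in which $\delta_G(w)$ is independent for all $w\in W$.
\end{lemma}
\begin{proof}
Let $H_0$ be given by Lemma~\ref{lem:quasi}, and put $L_0:=\emptyset$. For $k\le n$ we construct $\aleph_k$-prepared triples $(H_k,W,L_k)$ such that each $H_{k+1}$ is safe in $H_k$. By Lemma~\ref{lem:large}, the values $\lambda(r,v)$ never change.

Let $k<n$ and $\mu=\aleph_k$. Apply the high case of Lemma~\ref{lem:prune} to $(H_k,W,L_k)$, and call the result $H_{k+1}$. It is safe in $H_k$ by \ref{P2}. For $w\in W$, contract $R_w$ to the root in $H_{k+1}$ and let $B^k_w$ be the largest $w$-bubble there. It is fillable in the contracted digraph, and it contains the tails of the edges in $\delta_{H_k}(w)\setminus H_{k+1}$. By \ref{P1} and Corollary~\ref{cor:Pym}, there is a system $\mathcal T_w$ of $R_w\to w$ paths in $H_{k+1}$ that covers $\delta_{H_{k+1}}(w)$ and has $\delta_{H_{k+1}}(B^k_w)$ as a transversal.

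Let $L_{k+1}$ consist of $L_k$ and all non-last edges of the paths in the systems $\mathcal T_w$. By \ref{R1} and \ref{R3}, at most $\mu$ edges of $L_{k+1}$ enter any vertex of $W$. By \ref{R1}, Lemma~\ref{lem:avoid} applies to every $w\in W$ with $\kappa=\mu^+$ and $X_z=B^k_z$. So $\lambda_{H_{k+1}-w}(r,x)\ge\mu^+$ for all $x\in R_w-r$. Thus $(H_{k+1},W,L_{k+1})$ is $\aleph_{k+1}$-prepared.

Finally, apply the top case to $H_n$ and $L_n$, with $\mu=\aleph_n$ and with the set of those $w\in W$ that have $\lambda(r,w)=\aleph_n$. Call the result $G$. The ingoing edges of these vertices are independent in $G$. Any other $w\in W$ has $n=0$ and finite $\lambda(r,w)$. It satisfies $|\delta_G(w)|\le|\delta_{H_0}(w)|\le\lambda_{H_0}(r,w)=\lambda_G(r,w)$, so $\delta_G(w)$ is independent too.

The digraph $G$ is safe in $H_n$. Suppose that it is safe in $H_{k+1}$, and let $w\in W$. Follow the paths of the system $\mathcal T_w$ of step $k$ from their edges in $\delta(B^k_w)$ until they enter $B_G(w)$. Every edge that we use either lies in $L_{k+1}\subseteq G$ or enters $B_G(w)$, and in the latter case it is in $G$ by Lemma~\ref{lem:large}. So $B^k_w\cup B_G(w)$ has a linking to $B_G(w)$ in $G$, and $B^k_w\subseteq B_G(w)$. Hence $G$ is safe in $H_k$. By downward induction $G$ is safe in $H_0$, and therefore in $D$.
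\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $V_n:=\{v\neq r:\lambda_D(r,v)\le\aleph_n\}$ and $V_{-1}:=\emptyset$. We define digraphs $D=D_0\supseteq D_1\supseteq\cdots$, all safe in $D$. Given $D_n$, contract $V\setminus V_n$ to the root. This does not change $\lambda(r,v)$ for $v\in V_n$, because a set $X\not\ni r$ with $|\delta(X)|\leq\aleph_n$ lies in $V_n$. Apply Lemma~\ref{lem:level} to the contracted digraph, and delete the same edges from $D_n$ to get $D_{n+1}$.

The heads of these edges lie in $V_n\setminus V_{n-1}$, and the bubbles witnessing safety lie in $V_n$. No edge with head in $V_n$ will be deleted later, so these sets remain bubbles. Hence $D_{n+1}$ is safe in $D$.

By assumption, the heavy vertices can be well-ordered so that $u$ precedes $v$ whenever $v\neq u$ is reachable from $u$. Start with $\bigcap_nD_n$ and go through the heavy vertices in this order. At $v$, take a fillable $v$-bubble of the current digraph with a corresponding system of $r\to v$ paths, and delete the ingoing edges of $v$ that this system does not use. Their tails lie in the bubble. The system contains no later heavy vertex, so it is never damaged. The final digraph $F$ is therefore safe in $D$, hence large, and $\delta_F(v)$ is independent for every heavy $v$.

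Now let $v\in V_n\setminus V_{n-1}$. Then $\delta_F(v)$ is covered by a system of at most $\aleph_n$ many $(V\setminus V_n)\to v$ paths in $F$. Each initial vertex $x\ne r$ of such a path has $\lambda_F(r,x)>\aleph_n$. At most $\aleph_n$ paths of a system of $r\to x$ paths contain $v$. So we can extend our paths backwards to $r$ one by one, avoiding $v$ and all edges used so far. Thus $F$ is a flame.
\end{proof}

\section{Reduction of the Pruning lemma to thin linkings}\label{sec:prune}

By Corollary~\ref{cor:B}, every $Y\subseteq V-r$ has a smallest fillable superset.

\begin{lemma}[Thin linking lemma]\label{lem:thin}
Let $D$ be a rooted digraph and $\emptyset\neq Y\subseteq V-r$. Suppose that $\lambda_{D-Y}(r,x)\le\mu$ for all $x\notin Y+r$. Then the smallest fillable set $X\supseteq Y$ has a linking to $Y$ in which every vertex of $X\setminus Y$ of out-degree at most $\mu$ lies on fewer than $\mu$ paths.
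\end{lemma}

In this section we assume Lemma~\ref{lem:thin} and prove Lemma~\ref{lem:prune}.

\subsection{Bounding the out-degrees}
Obtain $\widehat H$ from $H$ as follows. For each $z\in W$ add a vertex $z^+$, move the tails of the outgoing edges of $z$ to $z^+$, and add $\mu$ parallel edges from $z$ to $z^+$. Put $\widehat R_w:=R_w\cup\{x^+:x\in R_w\cap W\}$. Systems in $\widehat H$ project to systems in $H$, and systems of size at most $\mu$ in $H$ lift to $\widehat H$. Hence \ref{R1} and \ref{R2} hold for $\widehat H$ and the sets $\widehat R_w$.

\begin{claim}\label{clm:split}
It suffices to find $\widehat G\subseteq\widehat H$ that satisfies the conclusion of Lemma~\ref{lem:prune} with $\widehat R_w$ in place of $R_w$.
\end{claim}
\begin{proof}
Let $G\subseteq H$ arise by deleting the same edges. Then \ref{P1} follows by projection. For \ref{P2}, let $\widehat X$ be the given $w$-bubble, and put
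\[ X:=\{v\in V(H): v\in\widehat X\text{ or }v^+\in\widehat X\},\qquad Z:=X\setminus\widehat X. \]
The linking of $\widehat X$ projects to a system of paths in $G$ ending in $w$. It includes a path through $X$ for every edge of $\delta_G(X)$ with head outside $Z$. It also includes, for every $z\in Z$, $\mu$ further paths that start at $z$ and lie in $X$.

Apply Theorem~\ref{thm:AB} in $G$ with $R_w$ contracted to the root. We get a fillable $X'\supseteq X$ with a linking to $X$. By \ref{R1}, at most $\mu$ paths of this linking end at any one $z\in Z$. So all its paths can be continued to $w$ along distinct projected paths, and $X'$ is the required bubble.
\end{proof}

For the rest of the section we work in $\widehat H$ and write $R_w$ for $\widehat R_w$.

\subsection{The recursion}
The recursion is divided into \emph{blocks} of length $\mu$. In a step we either \emph{treat} a vertex of $W$ or \emph{secure} a path. Each treated vertex $w$ has a set $X_w$ and a system $\mathcal Q_w$. The system may be modified, but only during the block in which $w$ is treated.

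The \emph{current digraph} $C$ is $\widehat H$ minus the edges that enter a treated vertex $w$ and are not covered by $\mathcal Q_w$. We write $C_b$ for the current digraph at the beginning of block $b$. Thus $C\subseteq C_b$ from then on. Some edges will be declared \emph{fixed}, and a fixed edge stays fixed. Initially the fixed edges are those of $L$.

\subsubsection*{Treating a vertex}
To treat $w$ in block $b$, we choose a set $X_w\ni w$ disjoint from $R_w$ and a system $\mathcal Q_w$ of $R_w\to w$ paths in $C$ such that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\delta_{C_b}(X_w)$ is a transversal of $\mathcal Q_w$;
\item\label{T2} every vertex of $(W\cap X_w)-w$ lies on fewer than $\mu$ paths of $\mathcal Q_w$;
\item\label{T3} $\mathcal Q_w$ covers all fixed edges entering $w$.
\end{enumerate}
A \emph{hub} of $w$ is a vertex of $W$ that is, at this moment, an inner vertex of $\mu$ paths of $\mathcal Q_w$. By \ref{T2}, the hubs lie outside $X_w$. The \emph{core} of a path in $\mathcal Q_w$ is its terminal segment from its last hub, or the whole path if it has no hub. We fix all non-last edges of all cores.

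For a hub $z$ of $w$, the initial segments up to $z$ of the paths in $\mathcal Q_w$ through $z$ are called \emph{feeders}. They form the \emph{list} of $(w,z)$, which is a system of size $\mu$ by \ref{R1}.

\subsubsection*{Securing a feeder}
To \emph{serve} a list in block $b$, we choose a feeder $P$ from it that is edge-disjoint from
\begin{itemize}
\item all feeders secured earlier in block $b$, and
\item all paths $Q\in\mathcal Q_y$ such that $y$ was treated in block $b$ and the last edge of $Q$ is fixed.
\end{itemize}
Suppose that $P$ enters a vertex $y$ treated in block $b$ by an edge not covered by $\mathcal Q_y$. Let $f$ be the last edge of $P$ before $y$ that lies on a path $Q\in\mathcal Q_y$. We replace the part of $Q$ after $f$ by the part of $P$ from the head of $f$ to $y$. We make this \emph{exchange} for all such $y$. Then we fix all edges of $P$ and call $P$ \emph{secured}.

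\subsubsection*{The schedule}
We arrange the steps as follows.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Each block treats at least one new vertex, until all of $W$ is treated. In the high case, a vertex is treated only after all its dominators.
\item\label{S2} Every vertex of $W$ entered by a feeder secured in block $b$ is treated by the end of $b$. In the top case, the same holds for every vertex of $W$ on a path of $\mathcal Q_w$, where $w$ is treated in block $b$.
\item\label{S3} The list of $(w,z)$ is served $\mu$ times, all in one block. In the top case this is the block in which $w$ is treated. In the high case it is the first block in which a vertex entered by one of its feeders is treated.
\end{enumerate}
In the high case, the vertices mentioned in \ref{S3} are dominated by $w$, so they are treated after $w$.

Every step creates at most $\mu$ new tasks for its block. In the top case this holds because $|\mathcal Q_w|\le\mu$. In the high case, \ref{R1} and \ref{R3} show that at most $\mu$ feeders enter any vertex of $W$, and that only finitely many dominators have to be treated before it. So the usual bookkeeping, with idle steps if necessary, produces such a schedule.

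\subsection{The steps can be carried out}
The following three claims are proved together by induction along the recursion.

\begin{claim}\label{clm:count}
At any moment of block $b$, fewer than $\mu$ fixed edges enter any $z\in W$ that was not treated before block $b$. Consequently, a feeder as required can always be chosen.
\end{claim}
\begin{proof}
The set $L$ contributes fewer than $\mu$ edges. By \ref{S2}, only feeders secured in block $b$ can enter $z$, and so far there are fewer than $\mu$ of them. The cores of one system $\mathcal Q_w$ contribute fewer than $\mu$ edges, since no core enters a hub. The relevant vertices $w$ are the finitely many dominators of $z$ in the high case. In the top case, by \ref{S2}, they are among the fewer than $\mu$ vertices treated so far in block $b$.

Since $\mu$ is regular, the first assertion follows. It also follows that the chosen feeder has to avoid fewer than $\mu$ edges.
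\end{proof}

\begin{claim}\label{clm:inv}
Exchanges are well defined, preserve \ref{T1}, and change a path of $\mathcal Q_y$ only inside $X_y$. Each path is changed at most once, so the systems converge at limit steps. At every moment:
\begin{enumerate}
\item all fixed edges and all cores lie in $C$;
\item for every treated $y$, the terminal segments of $\mathcal Q_y$ show that $X_y$ is a $y$-bubble of $C$, and $X_y$ contains the tails of the edges in $\delta_{\widehat H}(y)\setminus C$;
\item a vertex $z\in(W\cap X_y)-y$ lies on fewer than $\mu$ paths of $\mathcal Q_y$, provided that $z$ is untreated or the block in which $y$ was treated is still in progress.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that a feeder $P$ of $w$ is secured in block $b$. By \ref{S3}, $P$ lies in $C_b$. Let $y$ be a vertex at which an exchange is due. By \ref{R2}, $P$ starts in $R_w\subseteq R_y$, hence outside $X_y$. The last edge by which $P$ enters $X_y$ before reaching $y$ is covered by $\mathcal Q_y$, by \ref{T1}. So $f$ exists, and the part of $P$ from the head of $f$ to $y$ lies in $X_y$ and is edge-disjoint from $\mathcal Q_y$. Thus $\mathcal Q_y$ remains a system satisfying \ref{T1}.

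The old last edge of $Q$ was not fixed, by the choice of $P$, and it is not on $P$. The new last edge becomes fixed, so this path is never changed again. After the exchanges, $P$ lies in $C$.

Treating a vertex deletes no fixed edge, by \ref{T3}, and fixes only edges of $C$. All non-last edges of a changed core belong to $P$ or were fixed before. This proves (1). The part of a path of $\mathcal Q_y$ from its edge in $\delta(X_y)$ onwards belongs to its core, so (2) follows from (1) and \ref{T1}. Finally, (3) follows from \ref{T2} and \ref{S2}, because fewer than $\mu$ feeders have been secured so far in the current block.
\end{proof}

\begin{claim}\label{clm:treat}
When $w$ is due to be treated, $X_w$ and $\mathcal Q_w$ can be chosen as required.
\end{claim}
\begin{proof}
Let $J$ be the set of fixed edges entering $w$. Then $|J|<\mu$ by Claim~\ref{clm:count}. Put $C':=C$ in the top case and $C':=\widehat H$ in the high case. Lemma~\ref{lem:avoid} applies to $C'\subseteq\widehat H$, $w$ and $\kappa=\mu$. In the top case this follows from Claim~\ref{clm:inv}, and in the high case it is trivial.

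We show that $J$ is independent in $C'$. First let $\mu=\omega$, and suppose that it is not. By Menger's theorem there is a set $Z\subseteq V\setminus\{r,w\}$ that contains the tails of more than $|\delta_{C'-w}(Z)|$ edges of $J$. The set $Z^*$ of Lemma~\ref{lem:avoid} then shows that $J$ is not independent in $\widehat H$. This contradicts $\omega$-preparedness.

Now let $\mu>\omega$. The paths of $\mathcal T_w$ that end with an edge of $J$ lift to $C'$, since $L\subseteq C'$. By Lemma~\ref{lem:avoid}, their initial vertices $x\neq r$ satisfy $\lambda_{C'-w}(r,x)\geq\mu$. So we can extend them backwards to $r$ one by one.

In the high case, all treated vertices lie in $R_w$ by \ref{S1}. So in both cases $J$ is covered by a system of $|J|$ many $R_w\to w$ paths in $C$.

Now contract $R_w$ to the root in $C$. Starting with $\{w\}$, enlarge a set $Y$ transfinitely by the following two operations, until neither adds a vertex.
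\begin{itemize}
\item Replace $Y$ by its smallest fillable superset. By \ref{R1}, Lemma~\ref{lem:thin} applies to this operation.
\item If $y\in Y$ was treated in the current block $b$, add $X_y$. By \ref{R2}, this set is disjoint from $R_w$.
\end{itemize}
Let $X_w$ be the result. It is fillable, and $\delta_{C_b}(X_w)=\delta_C(X_w)$ by Claim~\ref{clm:inv}(2).

Every vertex of $W$ has out-degree at most $\mu$. So Lemma~\ref{lem:thin}, Claim~\ref{clm:inv}(3) and Lemma~\ref{lem:union} give a linking of $X_w$ to $\{w\}$ in which each vertex of $(W\cap X_w)-w$ lies on fewer than $\mu$ paths. By Corollary~\ref{cor:Pym} we may assume that it also covers $J$; the bound survives because $|J|<\mu$. Joining this linking to a filling of $X_w$ gives $\mathcal Q_w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Let $\widehat G$ be the final current digraph. Claim~\ref{clm:inv} gives $L\subseteq\widehat G$ and \ref{P2}.

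For \ref{P1}, fix $w\in W$. The cores of $\mathcal Q_w$ lie in $\widehat G$ and cover $\delta_{\widehat G}(w)$. Each starts in $R_w$ or at a hub, and at most $\mu$ of them start at any one hub $z$. The list of $(w,z)$ contains $\mu$ secured feeders. These lie in $\widehat G$ and are edge-disjoint from all cores of $\mathcal Q_w$.

Moreover, the secured feeders of $w$ are pairwise edge-disjoint. Indeed, if two of them share an edge, then they are initial segments of the same path, and both enter the hub $y$ at which the shorter one ends. By \ref{S2} and \ref{S3} they were secured in the same block: that of $w$ in the top case, and that of $y$ in the high case. This contradicts the choice of the later one.

So we can prefix distinct secured feeders to the cores that start at hubs. This gives \ref{P1}, and Claim~\ref{clm:split} completes the proof.
\end{proof}

\section{Proof of the Thin linking lemma}\label{sec:thin}

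\subsection{Reduction to few sources}
A \emph{network} is a rooted digraph $N$ with a vertex $w\neq r$ that has no outgoing edges. Its \emph{sources} are the edges leaving $r$. It is \emph{linkable} if some system of $r\to w$ paths covers all sources. It is \emph{rigid} if $V-r$ is the only fillable set containing $w$. A rigid network is linkable by Theorem~\ref{thm:AB}. Throughout this section, $U$ is the set of vertices of $N$, other than $r$ and $w$, of out-degree at most $\mu$.

\begin{lemma}\label{lem:local}
Let $N$ be a rigid network and $e$ a source. There are an elementary submodel $M\supseteq\mu\cup\{\mu,N,e\}$ and a system of $r\to w$ paths with all edges in $M$ that covers every source in $M$, such that every $u\in U$ lies on fewer than $\mu$ of its paths.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:thin} from Lemma~\ref{lem:local}]
Contract $Y$ to a vertex $w$, delete its outgoing edges, and contract $V\setminus X$ to the root. Systems of the resulting network $N$ can be extended backwards along a filling of $X$. Hence $N$ is rigid, and $\lambda_N(r,x)\le\mu$ for all $x\notin\{r,w\}$.

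For a set $S$ of sources, let $N_S$ be the network obtained by deleting the other sources and then all vertices other than $w$ that are unreachable from $r$. If $Z\ni w$ is fillable in $N_S$, then $Z\cup(V(N)\setminus V(N_S))$ is fillable in $N$. So $N_S$ is rigid.

We cover the sources in rounds. If $S$ is the set of sources not yet covered, apply Lemma~\ref{lem:local} to $N_S$ and some $e\in S$, obtaining a model $M$. We claim that no path of $N_S$ beginning with a source outside $M$ contains a vertex of $M\setminus\{r,w\}$. Otherwise, let $x$ be the first such vertex on it. The initial segment up to $x$ has no edge in $M$. But $M$ contains a maximal system of $r\to x$ paths of $N_S$. This system has size at most $\mu$, so all its edges are in $M$, which contradicts its maximality.

Thus paths from different rounds have no inner vertex in common, and together they form the required linking.
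\end{proof}

\subsection{Stationarily many failures are impossible}
Let $\mu>\omega$. Take a continuous increasing chain $\langle M_\alpha:\alpha<\mu\rangle$ of elementary submodels of size less than $\mu$ such that $N,e,\mu\in M_0$ and $\alpha\subseteq M_\alpha\in M_{\alpha+1}$ for all $\alpha$. Let $M$ be its union. Let $N_\alpha\in M_{\alpha+1}$ be obtained from $N$ by deleting the edges in $M_\alpha$ and all edges with tail in $U\cap M_\alpha$.

The next lemma is our counterpart of \cite[Lemma 5.4]{JooLC}. The notion of popularity in its proof is modelled on that in \cite{AB}.

\begin{lemma}\label{lem:stat}
If $N$ is rigid, then $N_\alpha$ is linkable for club many $\alpha<\mu$.
\end{lemma}
\begin{proof}
Suppose that the set $S$ of those $\alpha$ for which $N_\alpha$ is not linkable is stationary. For $\alpha\in S$, use Theorem~\ref{thm:AB} to choose in $M_{\alpha+1}$ a system of $r\to w$ paths of $N_\alpha$ that has a cut as a transversal. Let $A_\alpha$ be the set of vertices reachable from $r$ in its residual digraph. Then $w\notin A_\alpha$. Also $A_\alpha\ne\{r\}$, because the system misses a source. By Lemma~\ref{lem:aug}, its initial segments form a filling $\mathcal R_\alpha\in M_{\alpha+1}$ of $V\setminus A_\alpha$ in $N_\alpha$.

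Call a vertex $y$ \emph{popular} if $y\in A_\alpha\cap M_\alpha$ for stationarily many $\alpha\in S$, and let $\Pi$ be the set of popular vertices. Call $\alpha\in S$ \emph{good} if $A_\alpha\cap M_\alpha\subseteq\Pi$.

The set of $\alpha\in S$ that are not good is nonstationary. Otherwise choose an unpopular $y_\alpha\in A_\alpha\cap M_\alpha$ for each of them. By Fodor's lemma, stationarily many $y_\alpha$ lie in one $M_\beta$. Since $|M_\beta|<\mu$, stationarily many of them are equal, and this vertex is popular.

Let $A$ be the union of the sets $A_\alpha$ with $\alpha$ good. Then $r\in\Pi\subseteq A$, $w\notin A$ and $A\neq\{r\}$. We contradict rigidity by filling $V\setminus A$ in $N$.

Partition the edges of $N$ into \emph{layers}: $E_{-1}$ consists of those in $M_0$, $E_\gamma$ of those in $M_{\gamma+1}\setminus M_\gamma$ for $0\le\gamma<\mu$, and $E_\mu$ of those outside $M$. Each path of each $\mathcal R_\alpha$ lies within one layer. For good $\alpha$ we also have:
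\begin{equation}\label{eq:star}
\text{an edge leaving $A_\alpha$ is covered by $\mathcal R_\alpha$, or is in $M$ and has its tail in $\Pi$.}
\end{equation}
Indeed, such an edge that is missing from $N_\alpha$ has its tail in $A_\alpha\cap M_\alpha$, and the outgoing edges of the vertices in $U\cap M_\alpha$ belong to $M$.

By \eqref{eq:star}, $V\setminus A_\alpha$ is fillable in $E_\mu$ for every good $\alpha$. By Corollary~\ref{cor:B}(1), $V\setminus A$ has a filling $\mathcal F_\mu$ in $E_\mu$. Now let $-1\le\gamma<\mu$, and contract $\Pi$ to the root in $E_\gamma$. There $V\setminus(A_\alpha\cup\Pi)$ is fillable for every good $\alpha$, again by \eqref{eq:star}. So $E_\gamma$ contains a system $\mathcal F_\gamma$ of $\Pi\to(V\setminus A)$ paths that covers the edges of $E_\gamma$ leaving $A$.

It remains to connect the root to the paths that start in $\Pi-r$. There are at most $\mu$ edges $g\in M$ with tail in $\Pi-r$. Assign to them distinct good ordinals $\gamma(g)$ such that the tail of $g$ lies in $A_{\gamma(g)}\cap M_{\gamma(g)}$.

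Let $\gamma=\gamma(g)$. By elementarity, $M_{\gamma+1}$ contains a residual path for $\mathcal R_\gamma$ in $N_\gamma$ from $r$ to the tail of $g$. Augmenting along it changes only edges of $E_\gamma$. We obtain a new filling $\mathcal R'_\gamma$ of $V\setminus A_\gamma$ in $N_\gamma$, together with a path $P_g$ from $r$ to the tail of $g$. This path lies in $E_\gamma$, stays in $A_\gamma$, and is edge-disjoint from $\mathcal R'_\gamma$.

We modify $\mathcal F_\gamma$ so that it avoids $P_g$. In each of its paths, let $f$ be the last edge with tail in $A_\gamma\cup\Pi$, and discard the edges before $f$. If the tail of $f$ is not in $\Pi$, then by \eqref{eq:star} we can prefix the path of $\mathcal R'_\gamma$ that ends with $f$. All retained edges have their heads outside $A_\gamma$. So the result is a system in $E_\gamma$, with the same last edges, that is edge-disjoint from $P_g$.

Now the systems $\mathcal F_\gamma$ and the paths $P_g$ are pairwise edge-disjoint. Every path in these systems starts at $r$ or begins with an edge $g\in M$ whose tail is in $\Pi-r$. Prefixing $P_g$ in the latter case gives a filling of $V\setminus A$.
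\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local} for $\mu>\omega$]
Take the club given by Lemma~\ref{lem:stat} and adjoin the index $-1$, with $M_{-1}:=\emptyset$ and $N_{-1}:=N$. For consecutive indices $\alpha<\beta$, choose in $M_{\alpha+1}$ a system witnessing that $N_\alpha$ is linkable, and keep those of its paths whose first edge is in $M_\beta$. Their edges lie in $M_\beta\setminus M_\alpha$, and they avoid $U\cap M_\alpha$.

Since the club is closed, the paths that we keep cover all sources in $M$. If $u\in U\cap M_\alpha$ with $\alpha$ in the club, then every kept path through $u$ has its edges in $M_\alpha$. There are fewer than $\mu$ such paths. Vertices outside $M$ are not visited.
\end{proof}

\subsection{The countable case}
Let $\mu=\omega$. Call a network \emph{slim} if no filling of a set containing $w$ misses infinitely many sources. Rigid networks are slim. The next lemma plays the role of the safe deletion of two edges in \cite{JooLC}.

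\begin{lemma}\label{lem:slim}
Let $N$ be slim, and let $K$ be a countable set of edges with a common tail $u$, where $K$ is finite if $u=r$. Then $N-K$ is slim.
\end{lemma}
\begin{proof}
Suppose that $\mathcal R$ fills $X\ni w$ in $N-K$ and misses infinitely many sources. We find such a filling in $N$. If $u\in X$, then $\mathcal R$ is one. If $u=r$, add the edges of $K\cap\delta_N(X)$ as paths. So let $u\notin X+r$, and consider the residual digraph of $\mathcal R$ in $N$.

Suppose first that it has infinitely many edge-disjoint $r\to u$ paths. Choose $P_0,P_1,\dots$ among them so that no path of $\mathcal R$ shares an edge with two of them. Extend distinct paths $P_{2i}$ by the edges of $K\cap\delta_N(X)$, and augment along all the extended paths. The result fills $X$ in $N$ and misses the first edges of the paths $P_{2i+1}$.

Otherwise there is a set $Z\supseteq X+u$ with $r\notin Z$ that is entered by only finitely many residual edges. Here we use that all residual edges entering $X$ have tail $u$. Every augmentation along a residual $r\to X$ path lowers the number of residual edges entering $Z$ by one. So after finitely many augmentations there is no such path. Then Lemma~\ref{lem:aug}(2) gives a filling of a superset of $X$ that still misses infinitely many sources.
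\end{proof}

\begin{lemma}\label{lem:one}
Let $N$ be slim and linkable, and let $u\in U$. Then the sources can be covered by a system of $r\to w$ paths of which only finitely many contain $u$.
\end{lemma}
\begin{proof}
Delete the outgoing edges of $u$ and apply Theorem~\ref{thm:AB}. By Lemma~\ref{lem:slim}, the resulting system of $r\to w$ paths misses only finitely many sources. Augment it in $N$ as long as possible. After finitely many steps we have a system $\mathcal R$ with only finitely many paths through $u$, and a set $X\ni w$ such that $\delta_N(X)$ is a transversal of $\mathcal R$.

Since $N$ is linkable, Theorem~\ref{thm:Pym}, applied with $X$ contracted, gives a filling $\mathcal S$ of $X$ that covers all sources. Suppose that $u\notin X$ and that infinitely many paths of $\mathcal S$ contain $u$. We could then attach their terminal segments from $u$ to just every second one of their initial segments up to $u$. This would give a filling of $X$ that misses infinitely many sources, which is impossible. Hence continuing the paths of $\mathcal S$ along those of $\mathcal R$ gives the required system.
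\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local} for $\mu=\omega$]
Let $M$ be a countable elementary submodel containing $N$ and $e$. Enumerate the sources in $M$ as $e_0,e_1,\dots$ and $U\cap M$ as $u_0,u_1,\dots$; either list may be finite. We choose finitely many paths at a time and maintain a slim, linkable network $N_k\in M$, starting with $N_0:=N$.

By Lemma~\ref{lem:one}, $M$ contains a system that covers the sources of $N_k$ and has only finitely many paths through $u_k$. Keep these paths, and also keep the path through $e_k$ if $e_k$ is not yet covered. Obtain $N_{k+1}$ by deleting the edges of the kept paths and all outgoing edges of $u_k$. The remaining paths show that $N_{k+1}$ is linkable, and it is slim by Lemma~\ref{lem:slim}.

The kept paths lie in $M$ and cover all sources in $M$. No path kept after step $k$ contains $u_k$.
\end{proof}

This proves Lemma~\ref{lem:thin}, and with it Lemma~\ref{lem:prune} and Theorems \ref{thm:general} and \ref{thm:main}.

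\section{Outlook}\label{sec:out}

The first case of Question~\ref{q} that remains open has infinitely many vertices of connectivity $\aleph_\omega$, or several that can reach one another. Our proof meets two obstacles there. Claim~\ref{clm:count} needs a union of fewer than $\mu$ sets of size less than $\mu$ to have size less than $\mu$. And the downward induction in Lemma~\ref{lem:level} needs each vertex to be pruned only finitely often. The singular compactness argument of \cite{JooLC} is the natural tool to try. It does not apply directly, because a path ending at a vertex outside an elementary submodel may need edges inside it.

Our construction also has little control over which edges it keeps. So the edge version of the theorem of Erde, Gollin and Joó \cite{EGJ} is not covered by it.

\begin{question}[cf.\ \cite{JooFlame}]
Is every flame in a countable rooted digraph contained in a large flame?
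\end{question}

\end{document}
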